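\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\R^{3\times3}_{\rm sym}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Curl}{\operatorname{curl}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\ve}{\mathbf{e}}
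\newcommand{\vf}{\mathbf{f}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{\bf On an elementary construction of weak solutions to the
magnetohydrodynamic system of compressible inviscid fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl and Li proved that the equations of a compressible, inviscid,
magnetically resistive fluid on the three-dimensional torus have infinitely many
global-in-time weak solutions for all regular initial data without vacuum. We
give a short self-contained proof, which consists in repeatedly adding explicit
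shear waves. It uses no convex hulls, no Baire category argument and no maximal
parabolic regularity. The solutions obtained are, in addition, continuous up to
the initial time.
\end{abstract}

\noindent{\bf Keywords:} compressible magnetohydrodynamics, non-uniqueness,
continuous weak solutions, shear waves

\noindent{\bf Mathematics Subject Classification.} 35D30, 35Q35, 76W05.

\section{Introduction}

A barotropic inviscid fluid with density $\vr$, velocity $\vv$ and pressure
$p(\vr)$, which has unit resistivity and carries a magnetic field $\bB$, obeys
the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\vr+\Div(\vr\vv)=0,\\
&\p_t(\vr\vv)+\Div(\vr\vv\otimes\vv-\bB\otimes\bB)
 +\Grad\Big(p(\vr)+\frac12|\bB|^2\Big)=0,\\
&\p_t\bB=\Curl(\vv\times\bB)+\Delta\bB,\qquad \Div\bB=0.
\end{aligned}\right.
\end{equation}
We study it on the torus $\Om=(\R/\Z)^3$, with
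\begin{equation}\label{data}
\vr(0,\cdot)=\vr_0,\qquad \vv(0,\cdot)=\vv_0,\qquad \bB(0,\cdot)=\bB_0.
\end{equation}

Feireisl and Li \cite[Theorem 2.1]{FL} showed that this problem has infinitely
many \emph{bounded} weak solutions on any finite time interval, whenever the data
are regular and $\vr_0>0$. Their proof follows the approach of De Lellis and
Sz\'ekelyhidi \cite{DS1,DS2}, as adapted to compressible fluids in
\cite{C,CFK,F}. Subsolutions are defined by an eigenvalue inequality describing
a convex hull, and are perturbed by an oscillatory lemma quoted from \cite{DFM}.
The magnetic field is controlled by maximal $L^p$-regularity and interpolation,
and solutions are selected by Baire's theorem. We know of no other proof. The
recent result of Li and Qu \cite{LQ} concerns a different system, with
fractional viscosity and resistivity. For the incompressible Euler equations,
Demmel and Wiedemann \cite{DW} have given a short self-contained iteration. It
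converges in $L^2$ and does not provide the uniform bound on the velocity through
which the magnetic field is controlled, both in \cite{FL} and here.

\emph{Continuous} weak solutions of the incompressible Euler equations were
constructed by De Lellis and Sz\'ekelyhidi \cite{DS3}, by an iteration modelled
on that of Nash \cite{N}. Isett and Vicol \cite{IV} found that one-dimensional
oscillations suffice for this purpose. H\"older continuous solutions of the
compressible Euler system are due to Giri and Kwon \cite{GK} and to Mao and Qu
\cite{MQ}. These schemes are considerably longer than those for bounded
solutions, as they rest on estimates for an inverse of the divergence and, in the
H\"older case, on inductive bounds for derivatives.

Our observation is that, when only continuity is sought, a Nash iteration needs
none of these estimates. Every oscillating term, linear or quadratic, can be
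arranged to be a modulated plane wave with non-zero frequency in both space and
time, and one explicit potential corrects all such waves. The same potential
produces a first approximation that is exact at $t=0$. We obtain the following.
\begin{itemize}
\item The theorem of Feireisl and Li holds under slightly weaker hypotheses, and
with solutions that are continuous on $[0,T]\times\Om$; see
Theorem \ref{main}.
\item As a by-product, their result on solutions satisfying the energy
inequality also holds in the class of continuous functions; see
Theorem \ref{adm}.
\end{itemize}
The heat-conducting model of \cite[Section 6]{FL} is not discussed here.

No result of convex integration theory is quoted in the proofs, but several
ideas are borrowed. Freezing the density and treating the parabolic unknown as a
compact function of the velocity is the strategy of \cite{CFK,FL}. Removing the
error one rank-one piece at a time goes back to \cite{N}. Its use for fluids,
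with parallel waves whose neighbours have different frequencies, comes from
\cite{IV}. The partition of unity in velocity space is from \cite{DS3}, and the
localization of plane waves by a potential is from \cite{DS1}. Shear waves with
the same non-traceless flux as ours appear in \cite{DW}.

Section \ref{pre} contains the statement of the main result. In
Section \ref{sub} we eliminate the magnetic field and exhibit subsolutions.
Section \ref{osc} turns them into solutions, which finishes the proof. The energy
inequality is the subject of Section \ref{ene}.

\section{Preliminaries and the main result}\label{pre}

The notion of solution is that of \cite{FL}.

\begin{Definition}\label{weak}
We call $[\vr,\vv,\bB]$ a \emph{weak solution} of \eqref{mhd}, \eqref{data} in
$(0,T)\times\Om$ if $\vr\geq0$, $\Div\bB(t,\cdot)=0$ in the sense of
distributions for a.e.\ $t$, and
\begin{gather*}
\int_0^T\!\!\int_\Om\big(\vr\,\p_t\phi+\vr\vv\cdot\Grad\phi\big)\dx\dt
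=-\int_\Om\vr_0\,\phi(0,\cdot)\dx,\\
\begin{aligned}
\int_0^T\!\!\int_\Om\Big(\vr\vv\cdot\p_t\vphi
&+(\vr\vv\otimes\vv-\bB\otimes\bB):\Grad\vphi\\
&+\big(p(\vr)+\tfrac12|\bB|^2\big)\Div\vphi\Big)\dx\dt
=-\int_\Om\vr_0\vv_0\cdot\vphi(0,\cdot)\dx,
\end{aligned}\\
\int_0^T\!\!\int_\Om\big(\bB\cdot\p_t\vphi+(\vv\times\bB)\cdot\Curl\vphi
-\Grad\bB:\Grad\vphi\big)\dx\dt=-\int_\Om\bB_0\cdot\vphi(0,\cdot)\dx
\end{gather*}
for all $\phi\in C_c^\infty([0,T)\times\Om)$ and
$\vphi\in C_c^\infty([0,T)\times\Om;\R^3)$.
\end{Definition}

\begin{Theorem}\label{main}
Let $0<T<\infty$ and $p\in C^2((0,\infty))$, and let
\[
\vr_0\in C^2(\Om),\quad \vr_0>0,\qquad
\vv_0,\bB_0\in C^2(\Om;\R^3),\quad \Div\bB_0=0.
\]
Then \eqref{mhd}, \eqref{data} has infinitely many weak solutions in
$(0,T)\times\Om$. They can be chosen so that $\vr$, $\p_t\vr$, $\vv$, $\bB$ are
continuous on $[0,T]\times\Om$, $\vr>0$, and
$\Grad\bB\in L^2((0,T)\times\Om)$.
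\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 2.1]{FL}, where $p$ is smooth on $(0,\infty)$ and
$\vr_0,\vv_0\in C^3$. As in that paper, the equation of continuity holds in the
strong sense, both of its terms being continuous functions. The solutions of
\cite{FL} have a jump of the total energy at $t=0$, while ours, being
continuous, do not.
\end{Remark}

Throughout, $Q=[0,T]\times\Om$, and $\Sym$ is the space of symmetric matrices,
with identity $\bI$. Vectors carry the Euclidean norm, matrices the norm
$|\bR|=\sum_{i,j}|R_{ij}|$, and $\|f\|=\max_Q|f|$. We write $f_n\wto f$ if
$f_n,f$ are continuous on $Q$, $\sup_n\|f_n\|<\infty$, and $f_n\to f$
weakly-$*$ in $L^\infty(Q)$. The symbol $o(1)$ denotes fields that tend to zero
uniformly on $Q$ as $n\to\infty$.

\section{Reformulation and subsolutions}\label{sub}

We first express the magnetic field in terms of the velocity.

\begin{Lemma}\label{mag}
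To each $\vv\in C(Q;\R^3)$ one can assign a distributional solution
$\bB=\bB[\vv]\in C(Q;\R^3)$ of the last line of \eqref{mhd}, with
$\bB(0,\cdot)=\bB_0$ and $\Grad\bB\in L^2(Q)$, in such a way that
\[
\vv_n\wto\vv\quad\Longrightarrow\quad\|\bB[\vv_n]-\bB[\vv]\|\to0.
\]
\end{Lemma}

\begin{proof}
The periodic heat kernel $\Gamma$ satisfies
$\|\Grad\Gamma(t,\cdot)\|_{L^1(\Om)}\leq Ct^{-1/2}$. Hence
\[
\cK\vf(t,x):=\Curl\int_0^te^{(t-s)\Delta}\vf(s,\cdot)(x)\ds
=\int_0^t\!\!\int_\Om\Grad\Gamma(t-s,x-y)\times\vf(s,y)\,{\rm d}y\ds
\]
is a space-time convolution with a kernel in $L^1(Q)$. Translations are
continuous in $L^1$, so $\cK$ maps bounded subsets of $C(Q;\R^3)$ to
equicontinuous ones. If $\vf_n\wto0$, then $\cK\vf_n\to0$ pointwise, and
therefore uniformly.

In the equivalent norm $\|\vf\|_\gamma=\|e^{-\gamma t}\vf\|$, the operator $\cK$
has norm at most $C\int_0^\infty s^{-1/2}e^{-\gamma s}\ds=C\sqrt{\pi/\gamma}$.
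So for large $\gamma$, depending only on a bound for $\|\vv\|$, the right-hand
side of
\begin{equation}\label{duh}
\bB=e^{t\Delta}\bB_0+\cK(\vv\times\bB)
\end{equation}
is a contraction on $C(Q;\R^3)$ with constant $\frac12$. Let $\bB[\vv]$ be the
unique solution of \eqref{duh}. It is solenoidal. Since \eqref{duh} is Duhamel's
formula for the heat equation with source $\Curl(\vv\times\bB)$, it solves that
equation and obeys the usual energy estimate
\begin{equation}\label{heat}
\int_\Om|\bB(t,\cdot)|^2\dx+\int_0^t\!\!\int_\Om\Grad\bB:\Grad\bB\dx\ds
\leq\int_\Om|\bB_0|^2\dx+\int_0^t\!\!\int_\Om|\vv\times\bB|^2\dx\ds.
\end{equation}
Finally, let $\vv_n\wto\vv$ and $\bB_n=\bB[\vv_n]$. Then
$\bB_n-\bB=\cK(\vv_n\times(\bB_n-\bB))+\cK((\vv_n-\vv)\times\bB)$, and with one
$\gamma$ for all $n$ we get
$\|\bB_n-\bB\|_\gamma\leq2\|\cK((\vv_n-\vv)\times\bB)\|_\gamma\to0$.
\end{proof}

Denote the magnetic stress, the initial momentum and the initial momentum flux by
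\begin{gather*}
\bM[\vv]=\tfrac12|\bB[\vv]|^2\,\bI-\bB[\vv]\otimes\bB[\vv],\qquad
\vm_0=\vr_0\vv_0,\\
\bU_0=\vr_0\vv_0\otimes\vv_0-\bB_0\otimes\bB_0
+\big(p(\vr_0)+\tfrac12|\bB_0|^2\big)\bI.
\end{gather*}

\begin{Definition}\label{defsub}
A \emph{subsolution} is a triple
$(\vr,\vm,\bU)\in C(Q;(0,\infty)\times\R^3\times\Sym)$ that equals
$(\vr_0,\vm_0,\bU_0)$ at $t=0$ and satisfies
\begin{equation}\label{lin}
\p_t\vr+\Div\vm=0,\qquad \p_t\vm+\Div\bU=0
\end{equation}
in the sense of distributions in $(0,T)\times\Om$. Its \emph{velocity} and its
\emph{defect} are
\[
\vv=\frac{\vm}{\vr},\qquad
\bR=\bU-\frac{\vm\otimes\vm}{\vr}-p(\vr)\bI-\bM[\vv].
\]
\end{Definition}

No inequality is imposed on the defect. It is continuous and symmetric, and
$\bR(0,\cdot)=0$. If $\bR\equiv0$, then $[\vr,\vv,\bB[\vv]]$ is a weak solution.
Indeed, \eqref{mhd} then holds in distributions, and continuity up to $t=0$
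yields the initial terms in Definition \ref{weak}.

Solutions of \eqref{lin} are easy to write down. For any $\bP\in C^2(Q;\Sym)$,
one is given by
\begin{equation}\label{pot}
\cL\bP:=\big(\Div\Div\bP,\ -\p_t\Div\bP,\ \p_t^2\bP\big).
\end{equation}
This is a space-time analogue of the Airy stress function.

\begin{Lemma}\label{start}
There are infinitely many subsolutions with pairwise different densities, all
satisfying $\p_t\vr\in C(Q)$.
\end{Lemma}

\begin{proof}
Let $\Phi\in C^2(\Om)$ solve $\Delta\Phi=\Div\vm_0$, and set
\begin{equation}\label{first}
\begin{gathered}
(\vr,\vm,\bU)=(\vr_0,\ \vm_0-\Grad\Phi,\ 0)+\cL\bP,\\
\bP=-\frac{\sin Nt}{N}\,\Phi\,\bI+\frac{1-\cos Nt}{N^2}\,\bU_0
+s\,t^3\cos(2\pi x_1)\,\bI.
\end{gathered}
\end{equation}
This triple is continuous and solves \eqref{lin}. At $t=0$ we have $\bP=0$,
$\p_t\bP=-\Phi\bI$ and $\p_t^2\bP=\bU_0$, so its initial value is
$(\vr_0,\vm_0,\bU_0)$. The density
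\[
\vr=\vr_0-\frac{\sin Nt}{N}\Div\vm_0+\frac{1-\cos Nt}{N^2}\Div\Div\bU_0
-4\pi^2s\,t^3\cos(2\pi x_1)
\]
is positive on $Q$ for a fixed large $N$ and all small $s\in\R$. Different values
of $s$ give different densities.
\end{proof}

\section{Oscillations and iteration scheme}\label{osc}

It remains to remove the defect of a subsolution without changing its density.

\subsection{Plane waves and shear oscillations}

By a \emph{phase} we mean a function $\theta=\eta\cdot x-ct$ with
$\eta\in2\pi\Z^3\setminus\{0\}$ and $c\in\R\setminus\{0\}$.

\begin{Lemma}\label{wave}
Let $\theta=\eta\cdot x-ct$ be a phase, and let $\bH\in C(Q;\Sym)$ satisfy
$\bH\eta\cdot\eta=0$ and $\bH(0,\cdot)=0$. Then there are smooth solutions
$(0,\vw_n,\bW_n)$ of \eqref{lin}, $n\in\mathbb N$, vanishing at $t=0$, such that
$\bW_n$ is symmetric and
\[
\vw_n=c^{-1}\bH\eta\,\cos n\theta+o(1),\qquad \bW_n=\bH\cos n\theta+o(1).
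\]
\end{Lemma}

\begin{proof}
Take smooth symmetric fields $\bH_n$, each vanishing near $t=0$, that converge
uniformly to $\bH$. By repeating each term of the sequence sufficiently often, we
may assume that $\|\bH_n\|_{C^4(Q)}/n\to0$. Put
\[
\bG_n=\frac{\bH_n\cos n\theta}{n^4c^2|\eta|^2},\qquad
\bP_n=\Delta\bG_n-(\Div\Div\bG_n)\,\bI.
\]
Then $\Div\Div\bP_n=0$, so $\cL\bP_n$ has the form $(0,\vw_n,\bW_n)$. The entries
of $\vw_n$ and $\bW_n$ are fixed linear combinations of fourth derivatives of
$\bG_n$. The terms in which some derivative falls on $\bH_n$ are bounded by
$C\|\bH_n\|_{C^4(Q)}/n$, hence are $o(1)$. The remaining terms are
$c^{-1}\widetilde\bH_n\eta\cos n\theta$ and $\widetilde\bH_n\cos n\theta$,
respectively, where
\[
\widetilde\bH_n=\bH_n-|\eta|^{-2}(\bH_n\eta\cdot\eta)\,\bI=\bH+o(1).\qedhere
\]
\end{proof}

The next lemma subtracts a prescribed rank-one field from the defect.

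\begin{Lemma}\label{step}
Let $(\vr,\vm,\bU)$ be a subsolution with defect $\bR$. Let
$\vk\in\Z^3\setminus\{0\}$ and $\ep>0$, and let $g\in C(Q)$ satisfy $g\geq0$ and
$g(0,\cdot)=0$. Then there is a subsolution $(\vr,\vm',\bU')$, with defect
$\bR'$, such that
\[
\|\bR'-(\bR-g\,\vk\otimes\vk)\|\leq\ep,\qquad
\|\vm'-\vm\|\leq2|\vk|\,\|\vr g\|^{1/2}+\ep.
\]
\end{Lemma}

\begin{proof}
We add to $\vm$ a shear flow in the direction $\vk$, made of waves that travel
approximately with the fluid. Fix $\xi\in2\pi\Z^3\setminus\{0\}$ with
$\xi\cdot\vk=0$, and fix $\delta>0$. For $j\in\Z$ let $c_j=(j+\frac12)\delta$ and
\[
\chi_j=\max\Big\{0,\,1-\frac{|\vv\cdot\xi-c_j|}{\delta}\Big\},\qquad
a_j=\sqrt{2\vr g\chi_j},\qquad
\vv_j=\vv+(c_j-\vv\cdot\xi)\frac{\xi}{|\xi|^2}.
\]
The $\chi_j$ form a continuous partition of unity on $Q$. All but finitely many
vanish identically, and at each point at most two are non-zero, with consecutive
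indices. Thus
\begin{equation}\label{amp}
\sum_ja_j^2=2\vr g,\qquad \sum_ja_j\leq2\sqrt{\vr g},\qquad
\vv_j\cdot\xi=c_j,\qquad a_j|\vv_j-\vv|\leq\delta a_j.
\end{equation}
Let $\nu_j=1$ for odd $j$ and $\nu_j=2$ for even $j$, and define
\[
\theta_j=\nu_j(\xi\cdot x-c_jt),\qquad f_n=\sum_ja_j\cos n\theta_j.
\]
Then $|f_n|\leq2\sqrt{\vr g}$, and $f_n\wto0$ by the Riemann--Lebesgue lemma.
Moreover,
\begin{equation}\label{square}
f_n^2-\vr g=\sum_j\Big(\frac{a_j^2}{2}\cos 2n\theta_j
+a_ja_{j+1}\cos n(\theta_j+\theta_{j+1})
+a_ja_{j+1}\cos n(\theta_j-\theta_{j+1})\Big).
\end{equation}
The functions $\theta_j$ and $2\theta_j$ are phases. So are
$\theta_j\pm\theta_{j+1}$, because their spatial gradients are odd multiples of
$\xi$ and their time derivatives are odd multiples of $\delta/2$.

We apply Lemma \ref{wave} finitely many times:
\begin{itemize}
\item for each $j$, with $\theta=\theta_j$ and
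$\bH=a_j(\vv_j\otimes\vk+\vk\otimes\vv_j)$, in which case
$c^{-1}\bH\eta=a_j\vk$ is orthogonal to $\eta$;
\item for each term $b\cos n\theta$ on the right of \eqref{square}, with that
$\theta$ and $\bH=(b/\vr)\,\vk\otimes\vk$, in which case $\bH\eta=0$.
\end{itemize}
All these $\bH$ vanish at $t=0$, since $g$ does. Adding the resulting waves to
$(\vr,\vm,\bU)$, we obtain subsolutions $(\vr,\vm_n,\bU_n)$ with
\begin{align*}
\vm_n&=\vm+f_n\vk+o(1),\\
\bU_n&=\bU+\sum_ja_j(\vv_j\otimes\vk+\vk\otimes\vv_j)\cos n\theta_j
+\Big(\frac{f_n^2}{\vr}-g\Big)\vk\otimes\vk+o(1).
\end{align*}
The first relation gives
\[
\frac{\vm_n\otimes\vm_n}{\vr}=\frac{\vm\otimes\vm}{\vr}
+f_n(\vv\otimes\vk+\vk\otimes\vv)+\frac{f_n^2}{\vr}\,\vk\otimes\vk+o(1).
\]
It also gives $\vm_n/\vr\wto\vv$, whence $\bM[\vm_n/\vr]=\bM[\vv]+o(1)$ by
Lemma \ref{mag}. The new defect is therefore
\[
\bR_n=\bR-g\,\vk\otimes\vk
+\sum_ja_j\big((\vv_j-\vv)\otimes\vk+\vk\otimes(\vv_j-\vv)\big)\cos n\theta_j
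+o(1).
\]
By \eqref{amp}, the last sum has norm at most
$12\,\delta\,|\vk|\,\|\vr g\|^{1/2}$. Choose first $\delta$ small and then $n$
large.
\end{proof}

\subsection{Iteration scheme}

Write $r^\pm=\max\{\pm r,0\}$ and $\vk^{\otimes2}=\vk\otimes\vk$, and let
$\ve_1,\ve_2,\ve_3$ be the standard basis of $\R^3$. For $\bR\in\Sym$ and
$\mu\geq|\bR|$ we have the identity
\begin{equation}\label{nine}
\bR+\mu\bI=\sum_{i<j}\Big(R_{ij}^+(\ve_i+\ve_j)^{\otimes2}
+R_{ij}^-(\ve_i-\ve_j)^{\otimes2}\Big)
+\sum_i\Big(\mu+R_{ii}-\sum_{j\neq i}|R_{ij}|\Big)\ve_i^{\otimes2},
\end{equation}
in which all nine coefficients lie in $[0,2\mu]$.

\begin{Proposition}\label{iter}
Let $(\vr,\vm,\bU)$ be a subsolution whose defect satisfies
$\|\bR\|\leq\sigma^2$, where $\sigma>0$. Then there is a subsolution
$(\vr,\overline\vm,\overline\bU)$ with zero defect such that
$\|\overline\vm-\vm\|\leq2A\sigma$, where $A=36\|\vr\|^{1/2}+1$.
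\end{Proposition}

\begin{proof}
The function $\mu(t)=\max_{x\in\Om}|\bR(t,x)|$ is continuous and vanishes at
$t=0$. Hence $(\vr,\vm,\bU+\mu\bI)$ is also a subsolution. By \eqref{nine}, its
defect is
\[
\bR+\mu\bI=\sum_{l=1}^9g_l\,\vk_l\otimes\vk_l,
\]
where $\vk_l\in\Z^3\setminus\{0\}$, $|\vk_l|\leq\sqrt2$, $g_l\in C(Q)$,
$0\leq g_l\leq2\sigma^2$ and $g_l(0,\cdot)=0$. Apply Lemma \ref{step} nine times
in succession, with the pairs $(\vk_l,g_l)$ and with
$9\ep=\min\{\sigma,\sigma^2/4\}$. The result is a subsolution
$(\vr,\vm^1,\bU^1)$ with
\[
\|\bR^1\|\leq(\sigma/2)^2,\qquad \|\vm^1-\vm\|\leq A\sigma.
\]
Repeating this with $\sigma/2,\sigma/4,\dots$ in place of $\sigma$, we get
subsolutions $(\vr,\vm^q,\bU^q)$ with
\[
\|\bR^q\|\leq4^{-q}\sigma^2,\qquad \|\vm^{q+1}-\vm^q\|\leq2^{-q}A\sigma.
\]
So $\vm^q$ converges uniformly to some $\overline\vm$ with
$\|\overline\vm-\vm\|\leq2A\sigma$. By Lemma \ref{mag},
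\[
\bU^q=\bR^q+\frac{\vm^q\otimes\vm^q}{\vr}+p(\vr)\bI+\bM[\vm^q/\vr]
\ \longrightarrow\
\frac{\overline\vm\otimes\overline\vm}{\vr}+p(\vr)\bI+\bM[\overline\vm/\vr]
=:\overline\bU
\]
uniformly. The equations \eqref{lin} and the initial values pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{iter} to each of the subsolutions of Lemma \ref{start}.
We obtain weak solutions $[\vr,\overline\vm/\vr,\bB[\overline\vm/\vr]]$ with the
stated regularity. They are distinct because their densities are.
\end{proof}

\begin{Remark}
The solutions built in \cite{FL} share one density, of class $C^2$. This is not
part of the statement of their theorem, but both features can be recovered.

(a) For $\bP=s\,t^3\sin(2\pi x_1)(\ve_1\otimes\ve_2+\ve_2\otimes\ve_1)$, adding
$\cL\bP$ to a subsolution preserves the density and changes
$J(\vm)=\int_Q\vm\cdot\ve_2\cos(2\pi x_1)\dx\dt$ by $-\pi sT^3$. Since
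$\vm_n\wto\vm$ in the proof of Lemma \ref{step}, the $i$-th application of that
lemma can be made to change $J$ by less than $2^{-i}$. As $s\in\R$ is arbitrary,
$J$ is unbounded on the set of solutions with the given density, so this set is
infinite.

(b) If $\vr_0,\vv_0\in C^3$, replace $\bU_0$ in \eqref{first} by
$\int\bU_0(x-ty)\,\omega(y)\,{\rm d}y$, where $\omega$ is a standard mollifier.
The proof of Lemma \ref{start} is unchanged, and now $\vr\in C^2(Q)$. Indeed, for
$h=\Div\Div\bU_0\in C(\Om)$, the derivatives of order $i\leq2$ of
$t^2\int h(x-ty)\,\omega(y)\,{\rm d}y$ have the form
$t^{2-i}\int h(x-ty)\,\widetilde\omega(y)\,{\rm d}y$ with
$\widetilde\omega\in C_c^\infty(\R^3)$, and $(1-\cos Nt)/t^2$ is smooth.
\end{Remark}

\section{Admissible solutions}\label{ene}

Like \cite[Theorem 2.1]{FL}, Theorem \ref{main} asserts no inequality for the
total energy
\[
E(t)=\int_\Om\Big(\frac12\vr|\vv|^2+\frac12|\bB|^2
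+\vr\int_1^\vr\frac{p(z)}{z^2}\,{\rm d}z\Big)(t,x)\dx.
\]
If the initial velocity may be chosen, the same construction provides one. The
following statement, with $\vv_0\in L^\infty$ and without continuity of the
solutions, is \cite[Theorem 5.1]{FL}.

\begin{Theorem}\label{adm}
Let $T$, $p$, $\vr_0$, $\bB_0$ be as in Theorem \ref{main}. For some
$\vv_0\in C(\Om;\R^3)$, problem \eqref{mhd}, \eqref{data} has infinitely many
continuous weak solutions with $E(t)\leq E(0)$ for all $t\in[0,T]$.
\end{Theorem}

\begin{proof}
\emph{Step 1: one solution with $E(t)<E(0)$ for $t>0$.}
In this step we drop the initial conditions for $\vm$ and $\bU$ from
Definition \ref{defsub}. Section \ref{osc} remains valid with all requirements at
$t=0$ deleted, and in the proof of Proposition \ref{iter} we may then use the
constant $\mu=\|\bR\|$. We note two further properties of the construction in
Lemma \ref{step}. It preserves $\int_\Om\bU\dx$, because the fields $\bW_n$ are
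sums of spatial derivatives. And by Lemma \ref{mag} it changes $\bB$ by as little
as we wish in the uniform norm.

The triple $(\vr_0,0,0)$ is now a subsolution; call its defect $\bR_*$. For
$K>0$ let $\zeta(t)=(1+\|\bR_*\|)\,e^{K(T-t)}$. The subsolution
$(\vr_0,0,\zeta\bI)$ has defect $\bR_*+\zeta\bI$. By \eqref{nine}, nine
applications of Lemma \ref{step} bring the norm of this defect below $\frac12$.
We then run the iteration of Proposition \ref{iter}, in which the constants $\mu$
add up to some $\overline\mu\leq1$. In this way we obtain a continuous weak
solution, with $\vr=\vr_0$ and $\vv_0:=\vv(0,\cdot)$, such that
$\|\bB\|\leq\|\bB[0]\|+1$ and $\int_\Om\bU\dx=(\zeta+\overline\mu)\bI$. The trace
of the last identity reads
\[
\int_\Om\Big(\vr_0|\vv|^2+\frac12|\bB|^2+3p(\vr_0)\Big)\dx
=3\big(\zeta(t)+\overline\mu\big).
\]
It follows that $E-\frac32\zeta-\frac14\int_\Om|\bB|^2\dx$ is constant in time.
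Since $\zeta\geq1$, it also follows that
$\int_\Om|\vv\times\bB|^2\dx\leq C\zeta(t)$, with $C$ independent of $K$. Using
\eqref{heat} and $\zeta'=-K\zeta$, we find that for large $K$
\[
E(t)-E(0)\leq\Big(\frac C4-\frac{3K}{2}\Big)\int_0^t\zeta\ds<0,
\qquad 0<t\leq T.
\]

\emph{Step 2: branching at time $T/2$.}
To the triple $(\vr_0,\vm,\bU)$ just constructed add $\cL\bP$, where
$\bP=s\,((t-T/2)^+)^3\cos(2\pi x_1)\,\bI$. For small $s$ this gives subsolutions
with pairwise different densities, whose defects tend to zero uniformly as
$s\to0$. By uniqueness for \eqref{duh}, the values of $\bB[\vv]$ for $t\leq T/2$
depend only on the values of $\vv$ for $t\leq T/2$. Hence these defects vanish
for $t\leq T/2$. Apply Proposition \ref{iter}, with
$\mu(t)=\max_x|\bR(t,x)|$ as in its proof. By induction, all the fields $\mu$,
$g_l$, $\bH$ that occur vanish for $t\leq T/2$, provided that we choose the
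approximations $\bH_n$ in Lemma \ref{wave} to vanish there too. The resulting
solutions are distinct, agree with the solution of Step 1 for $t\leq T/2$, and
converge to it uniformly as $s\to0$. That solution satisfies
$\max_{[T/2,T]}E<E(0)$, so for small $s$ they all satisfy $E(t)\leq E(0)$ on
$[0,T]$.
\end{proof}

\end{document}
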